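\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\def\vps{\varepsilon}
\def\ot{\otimes}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\id{\operatorname{id}}

\begin{document}
\title[Inner powers of the antipode]{A note on inner powers of the antipode of a PI Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Zhang asked whether some power of the antipode of an affine noetherian PI Hopf algebra is inner. We prove this for semiprime Hopf algebras, and give a counterexample of Gelfand--Kirillov dimension one over every field that is not algebraic over a finite field.
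\end{abstract}

\maketitle

\section*{Introduction}
Radford \cite{Ra76} proved that the antipode $S$ of a finite-dimensional Hopf algebra has finite order, by expressing $S^4$ in terms of integrals. In infinite dimension $S$ may have infinite order even modulo inner automorphisms. This happens for $\mathcal O_q(SL_2)$ when $q$ is not a root of unity (see \cite[\S 1]{Go}).

Hopf algebras satisfying a polynomial identity (PI) are much closer to the finite-dimensional ones. Wu and Zhang \cite{WZ} showed that every affine noetherian PI Hopf algebra is AS-Gorenstein, and Brown and Zhang \cite{BZ} extended Radford's formula to noetherian AS-Gorenstein Hopf algebras (see \cite{WZh} for recent work on this formula). They deduced that an affine noetherian PI Hopf algebra has an inner power of the antipode if it has finite global dimension or is a finite module over its centre. To our knowledge these results have not been extended. The general case was left as the following question, which appears in \cite[Question 6.2]{BZ}, \cite[Question I]{Br} and \cite[\S 1]{Go}.

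\begin{question}[Brown--Zhang]\label{Q}
Let $H$ be an affine noetherian PI Hopf algebra. Is some power of the antipode an inner automorphism of $H$?
\end{question}

According to the preprint \cite{HTWZ}, the word ``affine'' is redundant here; we do not use this. Our first result gives a positive answer, with a bound, for all semiprime Hopf algebras.

\begin{thm}\label{Semiprime}
Let $H$ be a semiprime affine noetherian PI Hopf algebra over any field. Let $P\subseteq\ker\vps$ be a minimal prime ideal, and let $n$ be the PI degree of $H/P$. Then the homological integral of $H$ has finite order $m\le n$, and $S^{4m}$ is inner.
\end{thm}

In general the answer is negative, and the failure can be seen on simple modules.

\begin{thm}\label{Counter}
Let $k$ be a field containing a nonzero element $q$ that is not a root of unity. There is an affine noetherian PI Hopf algebra $H$ over $k$, of Gelfand--Kirillov dimension one, with the following properties.
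\begin{itemize}
\item[(i)] $H$ has a nonzero central element $z$ with $S^2(z)=q^4z$.
\item[(ii)] $H$ has a two-dimensional simple module $V$ whose iterated double duals $V,V^{**},V^{****},\dots$ are pairwise non-isomorphic.
\end{itemize}
In particular, no positive power of $S$ is inner.
\end{thm}

\begin{cor}\label{Fields}
Question \ref{Q} has a positive answer for all $H$ over a field $k$ if and only if $k$ is algebraic over a finite field.
\end{cor}

The module $V$ lies on a component of the spectrum that does not contain the counit. The next result shows that this is forced. It also shows that ``semiprime'' in Theorem \ref{Semiprime} cannot be replaced by ``with prime nilradical''.

\begin{thm}\label{Component}
\
\begin{itemize}
\item[(i)] Let $H$ be an affine noetherian PI Hopf algebra over an algebraically closed field, and let $P\subseteq\ker\vps$ be a minimal prime ideal. Then some positive even power of $S$ preserves $P$ and induces an inner automorphism of the quotient ring of $H/P$.
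\item[(ii)] Over every field of characteristic zero there is an affine noetherian PI Hopf algebra which is a commutative domain modulo its nilradical, and whose antipode has no inner positive power.
\end{itemize}
\end{thm}

Our starting point is the idea of L\"u, Oh, Wang and Yu \cite{LOWY}, building on \cite{BZ}, of computing the bimodule $\Ext^d_{H^e}(H,H^e)$ once from the left and once from the right. They compare the two answers to prove that $S$ is bijective. We restrict both answers to the centre, where they identify $S^2$ with a left and with a right winding automorphism (Proposition \ref{Centre}). A semiprime PI algebra has enough central elements for this to bound the order of the integral (Section \ref{S2}). The same identities show what a counterexample should look like, and we build one in Section \ref{S3}. Theorem \ref{Component} is proved in Section \ref{S4}.

\section{Preliminaries}
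We work over a field $k$, and $\ot$ means $\ot_k$. For an algebra $A$ we write $Z(A)$ for its centre and $A^e=A\ot A^{\mathrm{op}}$. A \emph{character} of $A$ is an algebra map $A\to k$. If $\alpha$ is an automorphism of $A$, then ${}^\alpha M$ (resp. $M^\alpha$) is the module $M$ with its left (resp. right) action twisted by $\alpha$.

The letter $H$ denotes a Hopf algebra, and $\Delta(a)=a_1\ot a_2$. The characters of $H$ form a group under convolution. The dual $V^*$ of a finite-dimensional left module has the action $(af)(v)=f(S(a)v)$. Thus $V^{**}\cong{}^{S^2}V$, evaluation $V^*\ot V\to k$ is $H$-linear, and
\begin{equation}\label{adj}
\Hom_H(M\ot V,W)\cong\Hom_H(M,W\ot V^*).
\end{equation}

\begin{defn}
The \emph{left} and \emph{right winding automorphisms} of a character $\chi$ are
$\Xi^\ell_\chi(a)=\chi(a_1)a_2$ and $\Xi^r_\chi(a)=a_1\chi(a_2)$.
\end{defn}

For characters $\chi$ and $\pi$ one has $\chi S^2=\chi$, and the maps $S^2$, $\Xi^\ell_\chi$, $\Xi^r_\pi$ commute pairwise \cite[\S 1]{LOWY}. Both $\Xi^\ell_\chi$ and $\Xi^r_\chi$ have the same order as $\chi$.

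\begin{defn}(cf. \cite{LWZ,BZ})
A noetherian Hopf algebra $H$ is \emph{AS-Gorenstein} if it has finite injective dimension $d$ on both sides, and both $\Ext^i_H(k,H)$ and $\Ext^i_{H^{\mathrm{op}}}(k,H)$ are zero for $i\ne d$ and one-dimensional for $i=d$. The two one-dimensional modules are the left and right \emph{homological integrals}. The \emph{order of the integral} is the order of the character of $\Ext^d_H(k,H)$.
\end{defn}

By \cite{WZ}, every affine noetherian PI Hopf algebra is AS-Gorenstein. So the following result applies to it.

\begin{thm}\cite[Corollary 0.3 and Theorem 2.5]{LOWY}\label{TwoSides}
Let $H$ be noetherian AS-Gorenstein of injective dimension $d$. Let $\chi$ and $\pi$ be the characters of its left and right integrals, and put $\alpha=S^2\Xi^\ell_\chi$ and $\beta=S^2\Xi^r_\pi$. Then $S$ is bijective, and there are $H$-bimodule isomorphisms
$$H^{\alpha}\cong\Ext^d_{H^e}(H,H^e)\cong{}^{\beta}H.$$
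\end{thm}

We also need the following facts about a prime PI algebra $A$.
\begin{itemize}
\item[(P1)] Every nonzero ideal of $A$ contains a nonzero central element. If $F$ is the fraction field of $Z(A)$, then the quotient ring $Q(A)=AF$ is central simple over $F$. Its degree $n$ is the \emph{PI degree} of $A$ \cite[\S 13.6]{MR}.
\item[(P2)] Let $p_a\in F[X]$ be the reduced characteristic polynomial of $a\in A$. Let $C\subseteq F$ be the $Z(A)$-algebra generated by the coefficients of all $p_a$, and let $T=AC$ be the \emph{trace ring}. If $A$ is noetherian, then $T$ is a finitely generated $A$-module. If $A$ is affine, then $T$ is a finitely generated $C$-module \cite[13.9.11]{MR}.
\item[(P3)] If $A$ is noetherian, then every prime ideal of $A$ is the contraction of a prime ideal of $T$. This is lying over for the finite centralizing extension $A\subseteq T$ \cite[\S 10.2]{MR}.
\end{itemize}

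\begin{lem}\label{Extend}
Let $A$ be a prime noetherian PI algebra, and let $\mathfrak m$ be the kernel of a character. Then $T/\mathfrak mT$ is a nonzero finite-dimensional commutative algebra.
\end{lem}
\begin{proof}
Since $C$ is central, $\mathfrak mT$ is an ideal and $T/\mathfrak mT$ is the image of $C$. It is finite-dimensional by (P2) and nonzero by (P3).
\end{proof}

\section{An orbit lemma for semiprime PI algebras}\label{S2}
We first read off what Theorem \ref{TwoSides} says about the centre. Part (i) below is the familiar fact that a Nakayama automorphism fixes the centre, and parts (ii) and (iii) go back to \cite{BZ}.

\begin{prop}\label{Centre}
In the situation of Theorem \ref{TwoSides} the following hold.
\begin{itemize}
\item[(i)] $\alpha$ and $\beta$ fix $Z(H)$ pointwise.
\item[(ii)] $\beta\alpha=S^4\Xi^r_\pi\Xi^\ell_\chi$ is inner, and $\pi=\chi^{-1}$.
\item[(iii)] If $\chi$ has finite order $m$, then $S^{4m}$ is inner.
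\end{itemize}
\end{prop}
\begin{proof}
(i) Let $z\in Z(H)$. The element $z\ot1-1\ot z$ is central in $H^e$ and annihilates $H$. A central element acts on an Ext group in the same way through either variable, so this one annihilates $\Ext^d_{H^e}(H,H^e)$. Hence the left and right actions of $z$ agree on $H^\alpha$ and on ${}^\beta H$. Applying them to $1$ gives $\alpha(z)=z=\beta(z)$.

(ii) Twisting the left action in ${}^\beta H\cong H^\alpha$ by $\beta^{-1}$ gives $H\cong{}^{\beta^{-1}}H^\alpha\cong H^{\beta\alpha}$. So $\beta\alpha$ is inner. Therefore $\vps=\vps\beta\alpha$, and the right hand side is the convolution product $\chi\pi$.

(iii) By (ii), $S^{4m}=(\beta\alpha)^m$.
\end{proof}

\begin{lem}\label{Orbit}
Let $A$ be a semiprime noetherian PI algebra, and let $\alpha$ be an automorphism fixing $Z(A)$ pointwise. Let $\psi$ be a character, $P\subseteq\ker\psi$ a minimal prime, and $n$ the PI degree of $A/P$. Then the set $\{\psi\alpha^j: j\in\mathbb Z\}$ has at most $n$ elements.
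\end{lem}
\begin{proof}
We first reduce to the prime case. Let $I$ be the intersection of the other minimal primes, with $I=A$ if there are none. Then $I\cap P=0$, and $I$ maps onto a nonzero ideal of $\bar A=A/P$. An element $z\in I$ with central image in $\bar A$ is central in $A$, because $[z,A]\subseteq I\cap P$. By (P1) there is a nonzero such $z$. Its annihilator is $P$, so $\alpha(P)=P$.

If $c\in Z(\bar A)$, then $c\bar z$ is also the image of a central element of $A$. Hence $\alpha(c)\bar z=c\bar z$, and $\alpha(c)=c$. So we may assume that $A$ is prime. After replacing $A$ by $A\ot k(X)$, a central localization of $A[X]$, we may also assume that $k$ is infinite.

Now $\alpha$ extends to an $F$-linear automorphism of $Q(A)$, so $p_{\alpha(a)}=p_a$ for all $a\in A$. By Lemma \ref{Extend}, $\psi$ extends to a homomorphism $\tilde\psi$ from $T$ to a field. Apply $\tilde\psi$ to the Cayley--Hamilton identity $p_a(\alpha^j(a))=0$. This shows that every scalar $\psi\alpha^j(a)$ is a root of the monic polynomial $\tilde\psi(p_a)$ of degree $n$.

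Suppose that $n+1$ of the characters $\psi\alpha^j$ were distinct. By the Chinese remainder theorem they would take $n+1$ distinct values on some $a\in A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Semiprime}]
By Proposition \ref{Centre}(i), the automorphism $\alpha=S^2\Xi^\ell_\chi$ fixes $Z(H)$. We have $\vps\alpha^j=\chi^j$ for all $j$. So Lemma \ref{Orbit}, applied to $\psi=\vps$, shows that $\chi$ has order $m\le n$. Then $S^{4m}$ is inner by Proposition \ref{Centre}(iii).
\end{proof}

\section{A counterexample of Gelfand--Kirillov dimension one}\label{S3}
By Proposition \ref{Centre}, $S^2$ acts on the centre both as $(\Xi^\ell_\chi)^{-1}$ and as $\Xi^r_\chi$. To make $S^2$ act there with infinite order, we want an integral of infinite order and a direct factor of $H$ on whose centre $\Xi^\ell_\chi$ and $\Xi^r_\chi$ are mutually inverse. We obtain this by adjoining a reflection which inverts $\chi$.

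The four algebras below form a cogroupoid in the sense of Bichon \cite{Bi}, although we use no result about cogroupoids. The construction is modelled on the quantum Weyl group element of \cite{KR}, transferred to the superalgebra $\mathfrak{sl}(1|1)$. Gelaki and Letzter \cite{GL} used $\mathfrak{gl}(1|1)$ to answer a different question on PI Hopf algebras.

Fix $q\in k^\times$ that is not a root of unity. In this section $\lambda,\mu,\nu$ range over $\{q,q^{-1}\}$. Since either $\lambda=\mu$ or $\lambda\mu=1$, we have
\begin{equation}\label{scalars}
\lambda\mu(\lambda-\mu)=\lambda-\mu,\qquad \lambda^{-1}-\mu^{-1}=\mu-\lambda,\qquad 1+\lambda(\lambda-\mu)=\lambda/\mu .
\end{equation}

\begin{defn}
Let $A_{\lambda\mu}$ be the algebra generated by $x,y,g,t^{\pm1}$ with relations
\begin{gather*}
x^2=y^2=0,\qquad xy+yx=\lambda-\mu,\qquad tx=\lambda xt,\qquad ty=\mu yt,\\
g^2=1,\qquad gx=-xg,\qquad gy=-yg,\qquad gt=tg.
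\end{gather*}
Put $b=yt$, $c=tx$ and $w=t+ytx=(1+\lambda yx)t$.
\end{defn}

By \eqref{scalars}, the map $x\mapsto\lambda x$, $y\mapsto\mu y$ is an automorphism of the Clifford algebra with basis $1,x,y,yx$. So $A_{\lambda\mu}$ is a skew group algebra of $\mathbb Z/2\times\mathbb Z$ over this Clifford algebra. In particular it is free of rank $8$ over $k[t^{\pm1}]$ on each side. Hence it is affine, noetherian and PI, of Gelfand--Kirillov dimension one.

\begin{lem}\label{w}
In $A_{\lambda\mu}$ the element $w$ commutes with $g$ and is invertible, and
$$w^{-1}=t^{-1}(1-\mu yx),\qquad wx=\mu xw,\qquad wy=\lambda yw.$$
\end{lem}
\begin{proof}
Clearly $gw=wg$. From $(yx)^2=(\lambda-\mu)yx$ and \eqref{scalars} we get $(1+\lambda yx)(1-\mu yx)=1$. Next, $wx=\lambda xt$, while $xw=(1+\lambda(\lambda-\mu))xt=(\lambda/\mu)xt$. Finally $yw=yt$, while $wy=\mu(1+\lambda(\lambda-\mu))yt=\lambda yt$.
\end{proof}

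In $A_{\lambda\nu}\ot A_{\nu\mu}$ we write $a'=a\ot1$. We also write $a''=g\ot a$ for the odd elements $a=x,y,b,c$, and $a''=1\ot a$ for the even elements $a=t,w$. An element with one prime and an element with two primes anticommute if both are odd, and commute otherwise. In a triple tensor product we likewise write $a'''=g\ot g\ot a$ for odd $a$ and $a'''=1\ot1\ot a$ for even $a$.

\begin{lem}\label{Delta}
There are algebra maps $\Delta=\Delta^\nu:A_{\lambda\mu}\to A_{\lambda\nu}\ot A_{\nu\mu}$ and $\vps:A_{\lambda\lambda}\to k$ given by
\begin{gather*}
\Delta(x)=x'+x'',\qquad\Delta(y)=y'+y'',\qquad\Delta(g)=g\ot g,\\
\Delta(t)=(1+\nu x''y')t't'',\qquad \vps(x)=\vps(y)=0,\qquad\vps(g)=\vps(t)=1.
\end{gather*}
They satisfy the coassociativity and counit identities for all choices of indices.
\end{lem}
\begin{proof}
Put $J=1+\nu x''y'$. It is invertible because $(x''y')^2=0$. The relations not involving $t$ are clearly preserved, and so is $gt=tg$. The element $J$ commutes with $x''$ and $y'$. Moreover
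$$[x''y',x']=(\lambda-\nu)x'',\qquad [x''y',y'']=-(\nu-\mu)y'.$$
Using \eqref{scalars} we obtain
\begin{align*}
\Delta(t)\Delta(x)\Delta(t)^{-1}&=J(\lambda x'+\nu x'')J^{-1}\\
&=\lambda x'+\big(\lambda\nu(\lambda-\nu)+\nu\big)x''=\lambda\Delta(x),\\
\Delta(t)\Delta(y)\Delta(t)^{-1}&=J(\nu y'+\mu y'')J^{-1}\\
&=\big(\nu-\mu\nu(\nu-\mu)\big)y'+\mu y''=\mu\Delta(y).
\end{align*}
So $\Delta$ is well defined. The assertions about $\vps$ are immediate, as is coassociativity on $x,y,g$.

Since $\nu x''t''=c''$, we have $\Delta(t)=t't''-b'c''$. Multiplying by $\Delta(y)$ on the left, or by $\Delta(x)$ on the right, gives
$$\Delta(b)=t'b''+b'w'',\qquad \Delta(c)=c't''+w'c''.$$
Hence both iterated coproducts of $t$ are equal to
$$t't''t'''-b'c''t'''-t'b''c'''-b'w''c'''.\qedhere$$
\end{proof}

\begin{lem}\label{Antipode}
There are algebra anti-homomorphisms $S:A_{\lambda\mu}\to A_{\mu\lambda}$ with
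$$S(x)=xg,\qquad S(y)=yg,\qquad S(g)=g,\qquad S(t)=w^{-1}.$$
For $a\in A_{\lambda\lambda}$ and $\Delta^\nu(a)=a_1\ot a_2$, both $S(a_1)a_2$ and $a_1S(a_2)$ equal $\vps(a)1$. On $A_{\lambda\mu}$ we have
\begin{equation}\label{square}
S^2(x)=-x,\qquad S^2(y)=-y,\qquad S^2(g)=g,\qquad S^2(t)=(\lambda/\mu)\,t.
\end{equation}
\end{lem}
\begin{proof}
In $A_{\mu\lambda}$ we have $S(y)S(x)+S(x)S(y)=-(yx+xy)=\lambda-\mu$. By Lemma \ref{w}, the relations $wx=\lambda xw$ and $wy=\mu yw$ hold there. They say that $S(x)S(t)=\lambda S(t)S(x)$ and $S(y)S(t)=\mu S(t)S(y)$. The other relations are clear, so $S$ is well defined.

The elements satisfying the two antipode identities form a subalgebra, which contains the inverse of each of its elements that is a unit of $A_{\lambda\lambda}$. It clearly contains $x,y,g$. It also contains $t$, because $\Delta(t)=t\ot t-ytg\ot tx$ gives
$$S(t_1)t_2=w^{-1}(t+ytx)=1,\qquad t_1S(t_2)=(t+ytx)w^{-1}=1.$$

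Only the last formula in \eqref{square} needs proof. Apply $S$ to $w\in A_{\mu\lambda}$ and compute in $A_{\lambda\mu}$:
$$S(w)=w^{-1}+xg\,w^{-1}yg=w^{-1}(1-\mu xy).$$
By \eqref{scalars}, $1-\mu xy=1+\mu(\mu-\lambda)+\mu yx=(\mu/\lambda)(1+\lambda yx)$. Therefore $S(w)=(\mu/\lambda)t^{-1}$, and $S^2(t)=S(w)^{-1}=(\lambda/\mu)t$.
\end{proof}

\begin{lem}\label{Reflection}
There are algebra isomorphisms $\sigma:A_{\lambda\mu}\to A_{\lambda^{-1}\mu^{-1}}$ with
$$\sigma(x)=x,\qquad\sigma(y)=-y,\qquad\sigma(g)=g,\qquad\sigma(t)=t^{-1}.$$
They satisfy $\sigma^2=\id$, $\vps\sigma=\vps$, $(\sigma\ot\sigma)\Delta^\nu=\Delta^{\nu^{-1}}\sigma$ and $\sigma S=S\sigma$.
\end{lem}
\begin{proof}
The relations are preserved by \eqref{scalars}. Only the last two identities, evaluated at $t$, need proof.

In $A_{\lambda^{-1}\nu^{-1}}\ot A_{\nu^{-1}\mu^{-1}}$ we have $(t't'')^{-1}x''y'=\nu^2x''y'(t't'')^{-1}$. Hence
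\begin{align*}
\Delta^{\nu^{-1}}(t^{-1})&=(t't'')^{-1}(1-\nu^{-1}x''y')\\
&=(1-\nu x''y')(t't'')^{-1}=(\sigma\ot\sigma)\Delta^\nu(t).
\end{align*}
In $A_{\lambda^{-1}\mu^{-1}}$ we have $w^{-1}=t^{-1}(1-\mu^{-1}yx)=(1-\lambda yx)t^{-1}$. So $\sigma(w)=w^{-1}$ for all indices, and $\sigma S(t)=w=S\sigma(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counter}]
For $r\ge1$ let $H^{(r)}$ be the algebra of all families
$$a_{\lambda_0\dots\lambda_r}\in A_{\lambda_0\lambda_1}\ot\cdots\ot A_{\lambda_{r-1}\lambda_r}
\quad\text{with}\quad
\sigma^{\ot r}(a_{\lambda_0\dots\lambda_r})=a_{\lambda_0^{-1}\dots\lambda_r^{-1}}.$$
Put $H=H^{(1)}$. Such a family is determined freely by its components with $\lambda_0=q$, so
$$H\cong A_{q,q}\times A_{q,q^{-1}}.$$
Thus $H$ is affine, noetherian and PI, of Gelfand--Kirillov dimension one.

The map $H^{\ot r}\to H^{(r)}$ sending $a^1\ot\dots\ot a^r$ to the family $(a^1_{\lambda_0\lambda_1}\ot\dots\ot a^r_{\lambda_{r-1}\lambda_r})$ is an isomorphism. Indeed, both sides are products of $2^r$ factors, indexed by the set of $i$ with $\lambda_{i-1}\ne\lambda_i$. On each factor the map is a tensor product of identity maps and copies of $\sigma$.

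By Lemma \ref{Reflection}, the formulas
$$\Delta(a)_{\lambda\nu\mu}=\Delta^\nu(a_{\lambda\mu}),\qquad\vps(a)=\vps(a_{\lambda\lambda}),\qquad S(a)_{\mu\lambda}=S(a_{\lambda\mu})$$
define maps $H\to H\ot H$, $H\to k$ and $H\to H$. Each component of each Hopf algebra axiom is one of the identities in Lemmas \ref{Delta} and \ref{Antipode}. Hence $H$ is a Hopf algebra, and $S^2$ acts on its two factors by \eqref{square}.

(i) Let $z=tw\in A_{q,q^{-1}}$, regarded as an element of $H$. Here $\lambda\mu=1$, so $t$ commutes with $yx$, and hence with $w$. By Lemma \ref{w}, $z$ also commutes with $x,y,g$. So $z$ is central, and it is a unit of the factor $A_{q,q^{-1}}$. By \eqref{square}, $S^2(t)=q^2t$ and $S^2(w)=q^2w$. Therefore $S^2(z)=q^4z$.

(ii) Let $H$ act on $V=k^2$ through $A_{q,q^{-1}}$ by
$$x=\begin{pmatrix}0&q-q^{-1}\\0&0\end{pmatrix},\quad
y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
g=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
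t=\begin{pmatrix}q&0\\0&1\end{pmatrix}.$$
These matrices satisfy the relations and generate $M_2(k)$. So $V$ is simple and $z$ acts on it by a nonzero scalar $\zeta$. On the $j$-th double dual ${}^{S^{2j}}V$ it acts by $q^{4j}\zeta$, and these scalars are distinct.

An inner automorphism fixes $z$. So no positive even power of $S$ is inner, and hence no positive power is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Fields}]
If $k$ is not algebraic over a finite field, it contains a nonzero element that is not a root of unity, and Theorem \ref{Counter} applies.

Suppose that $k$ is algebraic over a finite field, and let $H$ be affine, noetherian and PI. Choose a finite-dimensional subcoalgebra $D$ generating $H$ as an algebra. The automorphism $\Xi^\ell_\chi$ preserves $D$, and every element of $GL(D)$ has finite order. So $\chi$ has finite order, and Proposition \ref{Centre}(iii) applies.
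\end{proof}

\section{The antipode on the components through the counit}\label{S4}
This section proves Theorem \ref{Component}. For the first part, let $k$ be algebraically closed, let $H$ be a noetherian PI Hopf algebra, and let $K\supseteq k$ be a field. Put $H_K=H\ot K$ and $M_K=M\ot K$. We call a finite-dimensional simple $H_K$-module \emph{constant} if its annihilator in $H$ has finite codimension. Equivalently, it has the form $M_K$ for a finite-dimensional simple $H$-module $M$.

The next lemma is a form of the well-known fact that linked primes of a noetherian PI ring have the same dimension.

\begin{lem}\label{Constant}
A finite-dimensional $H_K$-module with a constant composition factor has a constant simple submodule.
\end{lem}
\begin{proof}
It suffices to show that every extension $0\to W\to E\to M_K\to0$ splits when $W$ is a finite-dimensional simple module that is not constant and $M_K$ is constant. Indeed, the lowest constant factor in a composition series can then be moved to the bottom.

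Let $P'$ and $I$ be the annihilators in $H$ of $W$ and $M$. Then $P'$ is prime of infinite codimension. The module $W$ contains no nonzero $H$-submodule of finite dimension over $k$, since the annihilator of such a submodule would kill all of $W$.

The bimodule $(P'\cap I)/P'I$ is finitely generated over $H/I$ on the right, so it is finite-dimensional. Since $P'IE=0$, for each $v\in E$ the $H$-submodule $(P'\cap I)v$ of $W$ is finite-dimensional, and hence zero. Thus $(P'\cap I)E=0$.

By (P1) there is $z\in I$ whose image in $H/P'$ is central and nonzero. As $[z,H]\subseteq P'\cap I$, the element $z$ acts on $E$ as an $H_K$-endomorphism. It is zero on $M_K$ and bijective on $W$, so $E=W\oplus\ker z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Component}(i)]
Put $A=H/P$, and let $n,F,C,T$ be as in (P1) and (P2). Since $S^2$ permutes the minimal primes, some positive power $\theta$ of $S^2$ preserves $P$. It acts on $A$, $C$ and $T$. By Lemma \ref{Extend}, $\vps$ has a finite nonzero number of extensions to a character of $T$, and $\theta$ permutes them. After replacing $\theta$ by a power, we may fix an extension $\tilde\vps$ with $\tilde\vps\theta=\tilde\vps$.

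Let $K$ be an algebraic closure of $F$. Let $V=K^n$ be the simple $H_K$-module given by $Q(A)\ot_FK\cong M_n(K)$. For any module $N$ write $N^{[j]}={}^{\theta^j}N$. We claim that the modules $V^{[j]}$, $j\ge 1$, fall into finitely many isomorphism classes.

Evaluation maps $V^{**}\ot_K V^*$ onto the trivial module, which is constant. By Lemma \ref{Constant} and \eqref{adj}, the simple module $V^{**}$ is a quotient of $M_K\ot_K V$ for some finite-dimensional $H$-module $M$. Twisting by the Hopf automorphism $S^2$ and iterating, we see that the same holds for every $V^{[j]}$. Passing to a composition factor of $M$, we find finite-dimensional simple $H$-modules $M_j$ such that
\begin{equation}\label{quot}
V^{[j]}\ \text{ is a quotient of }\ (M_j)_K\ot_K V.
\end{equation}

We now bound the $M_j$ by specializing at $\tilde\vps$. Extend $\tilde\vps|_C$ to a $k$-valued place of $K$, with valuation ring $\mathcal O\supseteq C$. Since $T$ is a finitely generated $C$-module, $V$ has a $T$-stable $\mathcal O$-lattice $L\cong\mathcal O^n$. On the $H$-module $\bar L=L\ot_{\mathcal O}k$, an element $a\in A$ has characteristic polynomial $\tilde\vps(p_a)$. We have $p_{\theta(a)}=\theta(p_a)$ and $\tilde\vps\theta=\tilde\vps$. So by the Brauer--Nesbitt theorem all the modules $\bar L^{[j]}$ have the same composition factors.

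By \eqref{quot} and \eqref{adj} there is a nonzero $H$-linear map $M_j\to V^{[j]}\ot_KV^*$. Divide it by one of its matrix entries of least valuation, taken with respect to a basis of $L$. It then takes values in $L^{[j]}\ot_{\mathcal O}L^*$ and has nonzero reduction. Thus $M_j$ embeds in $\bar L^{[j]}\ot\bar L^*$, so it is a composition factor of $\bar L\ot\bar L^*$. Hence only finitely many $M_j$ occur, and the claim follows from \eqref{quot}.

Consequently $V^{[m]}\cong V$ for some $m\ge1$. An element $z\in Z(A)\subseteq K$ acts on $V$ as the scalar $z$, and on $V^{[m]}$ as the scalar $\theta^m(z)$. So $\theta^m$ fixes $Z(A)$, and it is inner on $Q(A)$ by the Skolem--Noether theorem.
\end{proof}

The second part uses Radford's biproduct construction \cite{Ra85}.

\begin{proof}[Proof of Theorem \ref{Component}(ii)]
Let $\operatorname{char}k=0$ and $R=\mathcal O(SL_2\times\mathbb G_a)$. It is generated by the matrix entries $a_{ij}$ and a primitive element $s$. It is a domain whose only units are the nonzero scalars, because over $\bar k$ the group is generated by copies of $\mathbb G_a$.

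Let $V$ be the free module with basis $v_1,v_2$ over $k[e]/(e^2)$, so $\dim V=4$. Define $e$-linear operators $N_{ij}$ on $V$ by
$$N_{ij}v_l=\delta_{jl}\,ev_i-\tfrac12\delta_{ij}\,ev_l .$$
Any product of two of them is zero, and $N_{11}+N_{22}=0$. Hence $V$ has an $e$-linear $R$-action and an $e$-linear left coaction $\rho$, given by
$$a_{ij}\mapsto-(\delta_{ij}+N_{ij}),\qquad s\mapsto-\tfrac12,\qquad
\rho(v_i)=\sum_j\big(a_{ij}\ot v_j+a_{ij}s\ot ev_j\big).$$
The Yetter--Drinfeld condition $\rho(h\cdot v)=h_1v_{-1}S(h_3)\ot h_2\cdot v_0$ need only be checked for algebra generators $h$. It is clear for $h=s$. For $h=a_{ij}$ it reduces to
\begin{align*}
\sum_{p,r,m}a_{ip}S(a_{rj})a_{lm}\ot N_{pr}v_m
&=\delta_{jl}\sum_pa_{ip}\ot ev_p-\tfrac12\delta_{ij}\sum_ma_{lm}\ot ev_m\\
&=\rho(N_{ij}v_l),
\end{align*}
which holds because $R$ is commutative.

Write $V\ot V=(k^2\ot k^2)\ot D$, where $D=k[e_1,e_2]/(e_1^2,e_2^2)$, and grade it by the degree in $D$. Let $\mathsf p$ be the flip of $k^2\ot k^2$, and let $\tau$ exchange $e_1$ and $e_2$. The braiding $\mathsf c(u\ot v)=u_{-1}\cdot v\ot u_0$ is
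$$\mathsf c=-\mathsf p\,\tau\circ\big(1-\tfrac12e_1\big)\big(1+(\mathsf p-\tfrac12)e_2\big).$$
We claim that the terms of lowest degree of the elements of $\ker(1+\mathsf c)$ span a space containing all symmetric tensors, that is, all tensors fixed by $\mathsf p\tau$.
\begin{itemize}
\item Where $\mathsf p=1$, we have $\mathsf c=-\tau\circ(1-\frac12e_1)(1+\frac12e_2)$, so $\mathsf c^2=1$. If $f$ is homogeneous and fixed by $\tau$, then $f-\mathsf c(f)$ lies in $\ker(1+\mathsf c)$ and has lowest term $2f$.
\item Where $\mathsf p=-1$, we have $\mathsf c=\tau\circ(1-\frac12e_1)(1-\frac32e_2)$. It sends $f=e_1-e_2+\frac12e_1e_2$ to $-f$, and $e_1-e_2$ spans the $(-1)$-eigenspace of $\tau$ in $D$.
\end{itemize}
This proves the claim.

The space $\ker(1+\mathsf c)$ is a Yetter--Drinfeld submodule consisting of primitive elements of the tensor algebra of $V$. The quotient $B$ by the ideal it generates is therefore a graded braided Hopf algebra with $B_1=V$. By the claim, $\dim B_j\le\dim\Lambda^jV$ for all $j$. So the biproduct $H=B\#R$ is a Hopf algebra which is a finitely generated free $R$-module on each side. Hence $H$ is affine, noetherian and PI. Its part $\mathcal N$ of positive degree is a nilpotent ideal, and $H/\mathcal N=R$.

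For $v\in V$ we have $\Delta(v)=v\ot1+v_{-1}\ot v_0$ in $H$. Hence $S(v)=-S(v_{-1})v_0$ and
$$S^2(v)=S(v_{-1})\,v_0\,S^2(v_{-2})=S(v_{-1})\cdot v_0 .$$
Now $S(a_{ij})$ acts on $V$ as $-(\delta_{ij}-N_{ij})$, and $S(s)$ acts as $\frac12$. Therefore $S^2(ev_i)=-ev_i$ and
$$S^2(v_i)=-v_i+\tfrac32ev_i-\tfrac12ev_i=-(1-e)v_i.$$
It follows that $S^{2m}$ acts on $V$ as $(-1)^m(1-me)$, which is not the identity for any $m\ge1$.

On the other hand, every unit of $H$ lies in $k^\times+\mathcal N$. So inner automorphisms act trivially on $\mathcal N/\mathcal N^2$, in which $V$ embeds. Hence no positive power of $S$ is inner.
\end{proof}

The last example depends on characteristic zero, while the example in Section \ref{S3} has more than one minimal prime. This leaves the following refinement of Question \ref{Q}.

\begin{question}
Let $H$ be an affine noetherian PI Hopf algebra in positive characteristic whose nilradical is prime. Is some power of the antipode inner?
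\end{question}

\end{document}
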